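\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\h}{\mathfrak h}
\newcommand{\M}{\mathcal M}
\newcommand{\R}{\mathcal R}
\newcommand{\Sh}{\mathcal S}
\newcommand{\I}{\mathcal I}
\newcommand{\F}{\mathcal F}
\newcommand{\ot}{\otimes}
\newcommand{\res}{\mathop{\rm res}}
\newcommand{\gr}{\mathop{\rm gr}}
\newcommand{\proof}{\noindent{\it Proof.}\ }
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}

\begin{center}
{\Large\bf Difference de Rham cohomology of master functions\\[1mm]
for the Yangian $Y(\g)$}
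\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
For any simple Lie algebra we compute, in all degrees, the skew-symmetric
difference de Rham cohomology of the minimal extension of the qKZ master
function. For a generic step and any twist it is the homology of a nilpotent
Lie algebra with coefficients in an irreducible module over the Yangian.
\end{abstract}

\section{Introduction}

Schechtman and Varchenko \cite{SV} related the twisted de Rham complex of the
master function of the Knizhnik--Zamolodchikov equation to the homology of a
nilpotent Lie algebra. In this paper we prove a difference analogue of their
theorem for the Yangian of an arbitrary simple Lie algebra $\g$.

In the differential theory irreducible modules correspond to the minimal
extension of the local system, that is, to intersection cohomology
\cite{BFS,KV}. In the difference theory, which goes back to \cite{A,LS}, the
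master function is a product of gamma functions and derivatives are replaced by
shifts. Tarasov and Varchenko \cite{TV} developed it for $\g=\mathfrak{sl}_2$.
They studied the part of the top cohomology spanned by weight functions. For
generic parameters they described it by a weight subspace in a tensor product
of Verma modules, and they found that its dimension drops when the twist is
trivial. Weight functions are also known in higher rank \cite{TV1,EKP,LPR}. To
our knowledge, the cohomology itself has not been determined in higher rank or
at resonant weights, and no representation-theoretic description of the lower
degrees has been given.

We solve this problem for the minimal extension. A master function depends on a
step $p$, a twist $\kappa$, a sum $\gamma$ of $m$ simple roots and a collection
$\psi$ of rational functions. Let $L$ be the irreducible Yangian module with
highest weight $\psi$, and $\lambda$ its highest $\g$-weight. Let $\n_\kappa$ be
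the span of the negative root vectors fixed by $\kappa$. We prove that the
skew-symmetric part of the cohomology is
\begin{equation}\label{main}
H^{m-k}(\M)^-\ \simeq\ H_k(\n_\kappa,L)_{\lambda-\gamma}\qquad\text{for all }k,
\end{equation}
see Theorem~\ref{th2}. Here $\M$ is the smallest nonzero difference module
consisting of rational multiples of the master function. Every irreducible
finite-dimensional module occurs as $L$, whether or not it is a tensor product
of evaluation modules. If $\n_\kappa=0$, the result covers all irrational steps,
after a normalization of $\psi$. For other twists we assume that $p$ is
transcendental over the field generated by $\kappa$ and $\lambda$. Rational
steps are not treated.

The proof describes one bimodule over the negative part of the Yangian in two
ways. In terms of Drinfeld currents it is a space of symmetric rational
functions, and its twisted Hochschild homology is the left hand side of
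\eqref{main}, see Theorem~\ref{th1}. In terms of the standard comultiplication
it is a free module generated by $L$, and this gives the right hand side. The
free generators play the role of weight functions.

Several ideas are borrowed. The construction of weight functions by comparing
currents with the standard comultiplication is due to \cite{EKP}. Our bimodule
is a Yangian version of Rosso's realization of irreducible modules inside a
quantum shuffle algebra \cite{R}; for shuffle descriptions of simple modules
over quantum loop algebras see \cite{HN}. In the topological setting, bar
complexes of shuffle algebras were related to minimal extensions in \cite{KS}.
Our resolution of $\M$ is modelled on the cellular resolutions of \cite{BS}.

Section 2 collects the facts on the Yangian that we use. In Section 3 we define
the de Rham complex and find generators of the minimal extension. Section 4
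reduces the cohomology to a Hochschild complex, which is computed in Section 5.
There we also show that for finite-dimensional $L$ the cohomology lives in at
most one degree. In Section 6 we return to the setting of \cite{TV}. The
appendix proves that the two descriptions of the bimodule agree.

\section{The Yangian $Y(\g)$}

\subsection{Currents and comultiplication}

Let $\g=\n\oplus\h\oplus\n_+$ be a complex simple Lie algebra, where $\n$ is
spanned by the \emph{negative} root vectors. Let $\alpha_i$, $i\in I$, be the
simple roots and $Q_+$ the monoid they generate. Short roots have square length
$2$. Put
\begin{equation}\label{zeta}
c_{ij}=\frac{(\alpha_i,\alpha_j)}2\in\tfrac12\ZZ,\qquad
\zeta_{ij}(x)=\frac{x-c_{ij}}{x},\qquad
g_{ij}(x)=\frac{\zeta_{ij}(x)}{\zeta_{ij}(-x)}=\frac{x-c_{ij}}{x+c_{ij}}.
\end{equation}
The Yangian $Y=Y(\g)$ has generators $x^\pm_{i,r}$, $\xi_{i,r}$, where $i\in I$
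and $r\ge0$. They satisfy the Serre relations and
\begin{gather*}
[\xi_{i,r},\xi_{j,s}]=0,\qquad
[\xi_{i,0},x^\pm_{j,s}]=\pm2c_{ij}x^\pm_{j,s},\qquad
[x^+_{i,r},x^-_{j,s}]=\delta_{ij}\xi_{i,r+s},\\
[\xi_{i,r+1},x^\pm_{j,s}]-[\xi_{i,r},x^\pm_{j,s+1}]
=\pm c_{ij}(\xi_{i,r}x^\pm_{j,s}+x^\pm_{j,s}\xi_{i,r}),\\
[x^\pm_{i,r+1},x^\pm_{j,s}]-[x^\pm_{i,r},x^\pm_{j,s+1}]
=\pm c_{ij}(x^\pm_{i,r}x^\pm_{j,s}+x^\pm_{j,s}x^\pm_{i,r}).
\end{gather*}
The elements with $r=0$ generate $U(\g)$. Let $Y^\pm$ be generated by the
$x^\pm_{i,r}$, and let $\bar Y^\pm$ be its augmentation ideal.

Set $\xi_i(u)=1+\sum_r\xi_{i,r}u^{-r-1}$. For a polynomial $P(t)=\sum P_rt^r$
set $f_i[P]=\sum P_rx^-_{i,r}$. Rational functions of $u$ are expanded at
infinity, and $\res$ is the coefficient of $u^{-1}$. The relations give
\begin{equation}\label{comm}
\begin{split}
\xi_i(u)\,f_j[P(t)]&=f_j[g_{ij}(u-t)P(t)]\,\xi_i(u),\\
[x^+_{i,r},f_j[P]]&=\delta_{ij}\res u^rP(u)\xi_i(u).
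\end{split}
\end{equation}

The algebra $Y$ is a Hopf algebra defined over $\QQ$, see \cite{GNW}. Its counit
$\varepsilon$ kills all generators, the elements of $\g$ are primitive, and for
$T_i=\xi_{i,1}-\frac12\xi_{i,0}^2$
\[
\Delta(T_i)=T_i\ot1+1\ot T_i-\sum_{\alpha>0}(\alpha,\alpha_i)\,f_\alpha\ot e_\alpha .
\]
Here $f_\alpha\in\n$ and $e_\alpha\in\n_+$ are dual root vectors. We have
$[T_i,x^\pm_{j,r}]=\pm2c_{ij}x^\pm_{j,r+1}$, so the commutator with
$\Delta(T_i)$ preserves $Y^-\ot Y$ and $Y\ot Y^+$. Together with the counit
axiom this yields
\begin{equation}\label{coideal}
\begin{split}
\Delta(x)&\in1\ot x+\bar Y^-\ot Y,\qquad x\in Y^-,\\
\Delta(x)&\in x\ot1+Y\ot\bar Y^+,\qquad x\in Y^+.
\end{split}
\end{equation}
We also use the triangularity of the comultiplication of Cartan currents
\cite{Kn,HZ}:
\begin{equation}\label{tri}
\Delta(\xi_i(u))\equiv\xi_i(u)\ot\xi_i(u)\quad\bmod\ Y\ot Y\bar Y^+ .
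\end{equation}

\subsection{Two filtrations}

For each positive root choose a presentation
$f_\alpha=[x^-_{i_1,0},[\ldots,[x^-_{i_{l-1},0},x^-_{i_l,0}]\ldots]]$. Define
$f_\alpha[P]$ by replacing the last entry with $f_{i_l}[P]$. Define
$e_\alpha[P]\in Y^+$ in the same way, up to a scalar. The following facts are
known.

\begin{itemize}
\item[(F1)] Ordered monomials in $f_\alpha[t^r]$, $\xi_{i,r}$, $e_\alpha[t^r]$,
with the three groups taken in this order, form a basis of $Y$. The monomials
in the $f_\alpha[t^r]$ form a basis of $Y^-$. Giving these elements the degree
$r$ defines the \emph{loop filtration}, whose associated graded algebra is
$U(\g[t])$ \cite{Le}.
\item[(F2)] Give the same elements the degree $r+1$, and let $Y_{\le d}$ be the
span of the ordered monomials of degree at most $d$. This \emph{canonical
filtration} is compatible with multiplication and comultiplication, and its
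associated graded algebra is commutative; see \cite{FKPRW} and
\cite[Appendix A]{FT}.
\end{itemize}
For the canonical filtration we thus have $\gr Y^-=S(\n[t])$ and
$Y_{\le1}=\CC\oplus\g$. By \eqref{coideal}, (F2) and the counit axiom,
\begin{equation}\label{first}
\Delta(x)\in x\ot1+Y^-_{\le d-1}\ot\g+Y^-_{\le d-2}\ot Y,
\qquad x\in Y^-_{\le d}.
\end{equation}

\subsection{Highest weight modules}

Let $\chi=(\chi_i(u))$ be a collection of series in $1+u^{-1}\CC[[u^{-1}]]$. The
Verma module $M_\chi$ is generated by a vector which is killed by $\bar Y^+$ and
on which $\xi_i(u)$ acts by $\chi_i(u)$. By (F1) we identify $M_\chi$ with $Y^-$.

Throughout the paper we fix rational functions, written in lowest terms,
\begin{equation}\label{psi}
\psi_i(u)=\prod_{r=1}^{n_i}\frac{u-z_{ir}}{u-z'_{ir}},\qquad i\in I.
\end{equation}
Let $L$ be the irreducible quotient of $M_\psi$, and $v$ its highest vector. The
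$\g$-weight $\lambda$ of $v$ is given by
$(\lambda,\alpha_i)=\sum_r(z'_{ir}-z_{ir})$. Since the $\psi_i$ are rational,
all weight subspaces of $L$ are finite-dimensional. Every irreducible
finite-dimensional $Y$-module is of this form. For both facts see \cite{HZ}.

\section{The difference de Rham complex}

\subsection{Definitions}

Fix a step $p\in\CC^*$ and a twist $\kappa=(\kappa_i)\in(\CC^*)^I$. For
$\beta=\sum m_i\alpha_i$ put $\kappa^\beta=\prod\kappa_i^{m_i}$. Let
\[
\n_\kappa=\bigoplus_{\alpha>0,\ \kappa^\alpha=1}\CC f_\alpha .
\]
This is a Lie subalgebra of $\n$. We call $\kappa$ \emph{regular} if
$\n_\kappa=0$.

Take variables $t_1,\dots,t_m$ with colours $\iota(a)\in I$, and put
$\gamma=\sum_a\alpha_{\iota(a)}$. Let $G$ be the group of colour-preserving
permutations. We write $t_{ab}=t_a-t_b$, and abbreviate $\kappa_{\iota(a)}$,
$\psi_{\iota(a)}$, $\zeta_{\iota(a)\iota(b)}$, \dots\ to $\kappa_a$, $\psi_a$,
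$\zeta_{ab}$, \dots. The \emph{master function} is
\begin{equation}\label{master}
\Phi=\prod_a\kappa_a^{t_a/p}\prod_r
\frac{\Gamma((t_a-z_{ar})/p)}{\Gamma((t_a-z'_{ar})/p)}\
\prod_{a<b}t_{ab}\,
\frac{\Gamma((t_{ab}-c_{ab})/p)}{\Gamma(1+(t_{ab}+c_{ab})/p)} .
\end{equation}
Let $\mathbf e_a$ be the coordinate vectors. The shift of $t_a$ by $p$,
conjugated by $\Phi$, acts on the field $\CC(t)=\CC(t_1,\dots,t_m)$ by
\begin{equation}\label{tau}
(\tau_aF)(t)=\kappa_a\psi_a(t_a)\prod_{b\ne a}
\frac{\zeta_{ab}(t_{ab})}{\zeta_{ab}(t_{ba}-p)}\cdot F(t+p\,\mathbf e_a).
\end{equation}
These commuting operators and the permutations of variables define an action of
$\ZZ^m\rtimes G$.

Let $\R=\CC[t_1,\dots,t_m]$. A \emph{difference submodule} of $\CC(t)$ is an
$\R$-submodule stable under all $\tau_a^{\pm1}$. The \emph{minimal extension}
$\M$ is the intersection of all nonzero difference submodules. It is $G$-stable.
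Its de Rham complex is
\[
\M\ot\Lambda^\bullet(Dt_1,\dots,Dt_m),\qquad
D=\sum_a(\tau_a-1)\ot Dt_a\wedge{}\ .
\]
The group $G$ permutes both the $t_a$ and the $Dt_a$. We denote by $H^j(\M)^-$
the part of the cohomology on which $G$ acts by the sign character. Up to this
character and the reversal of degrees, the de Rham complex is the Koszul complex
for the homology of the group $\ZZ^m$. Hence
\begin{equation}\label{group}
H^{m-k}(\M)^-\simeq H_k(\ZZ^m,\M)^G .
\end{equation}

From now on we assume the following condition.
\begin{itemize}
\item[(N)] $p\notin\QQ$, and no two of the numbers $z_{ir}$, $z'_{ir}$ differ by
an element of $\frac12\ZZ+jp$ with $j\in\ZZ\setminus\{0\}$.
\end{itemize}
The second part of (N) is a normalization. For $p\notin\QQ$ it can always be
achieved by moving the $z_{ir}$, $z'_{ir}$ by multiples of $p$. This multiplies
$\Phi$ by a $G$-invariant rational function and replaces the de Rham complex by
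an isomorphic one. The module $L$ is the one attached to the normalized $\psi$.

\subsection{Alcoves and the minimal extension}

Consider the space $\RR^m$ with coordinates $s_a$. The hyperplanes $s_a\in\ZZ$
and $s_a-s_b\in\ZZ$ are called \emph{walls}. They define a triangulation with
the set of vertices $\ZZ^m$. Its open $m$-simplices are called \emph{alcoves}.

For a rational function $f(x)$ define $[f]_n$, $n\in\ZZ$, by $[f]_0=1$ and
$[f]_{n+1}(x)=[f]_n(x)f(x+np)$. Then also $[f]_{n+1}(x)=f(x)[f]_n(x+p)$. Put
\[
\vartheta^{ab}_n(x)=\zeta_{ab}(-x)\,[g_{ab}]_n(x),\qquad n(s)=\lceil-s\rceil .
\]
To the alcove $C$ containing a point $s$ we attach the rational function
\begin{equation}\label{PhiC}
\Phi_C=\prod_a[\psi_a]_{n(s_a)}(t_a)\ \prod_{a<b}\vartheta^{ab}_{n(s_a-s_b)}(t_{ab}).
\end{equation}

\begin{lemma}\label{alcove}
(i) $\tau_a\Phi_C=\kappa_a\Phi_{C-\mathbf e_a}$, and $\pi\Phi_C=\Phi_{\pi C}$
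for $\pi\in G$.

\noindent(ii) If all $|s_a|$ and $|s_a-s_b|$ are less than $1$ on $C$, then
\begin{equation}\label{small}
\Phi_C=\prod_{s_a<0}\psi_a(t_a)\prod_{s_a<s_b}\zeta_{ab}(t_{ab}).
\end{equation}
(iii) When $s_a$ decreases through $-j$, the function $\Phi_C$ is multiplied by
$\psi_a(t_a+jp)$. When $s_a-s_b$ decreases through $-j$, it is multiplied by
$g_{ab}(t_{ab}+jp)$.
\end{lemma}

\proof We omit the indices $a,b$. We have $\vartheta_0(x)=\zeta(-x)$ and
$\vartheta_1(x)=\zeta(x)$, which gives (ii). From $g(x)g(-x)=1$ we get
$\vartheta_{1-n}(-x)=\vartheta_n(x)$ by induction. Since $n(-s)=1-n(s)$ for
$s\notin\ZZ$, the factor of a pair $a,b$ in \eqref{PhiC} does not depend on the
order of the pair. This proves the $G$-equivariance, and (iii) follows from the
definition of $[f]_n$. Finally,
\[
\psi(t)[\psi]_n(t+p)=[\psi]_{n+1}(t),\qquad
\frac{\zeta(x)}{\zeta(-x-p)}\,\vartheta_n(x+p)=\vartheta_{n+1}(x),
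\]
which gives the formula for $\tau_a\Phi_C$. \qed

Fix a point $t^\circ\in\CC^m$. The superscript $\circ$ on an $\R$-module will
mean localization at this point. Call a wall \emph{active} if its factor in
Lemma~\ref{alcove}(iii) has a zero or a pole at $t^\circ$.

\begin{lemma}\label{vertex}
All active walls pass through a common vertex $\nu\in\ZZ^m$.
\end{lemma}

\proof By (N) there is a function $\ell:\CC\to\ZZ$ which vanishes at all
$z_{ir}$, $z'_{ir}$ and satisfies $\ell(x+\frac12)=\ell(x)$,
$\ell(x+p)=\ell(x)+1$. Put $\nu_a=\ell(t^\circ_a)$. If the wall $s_a=-j$ is
active, then $\ell(t_a^\circ+jp)=0$, so $\nu_a=-j$. If the wall $s_a-s_b=-j$ is
active, then $t^\circ_a-t^\circ_b+jp\in\frac12\ZZ$, so $\nu_a-\nu_b=-j$. \qed

The active walls therefore cut $\RR^m$ into finitely many open convex cones
with apex $\nu$. We call them \emph{chambers}. By Lemma~\ref{alcove}(iii), the
module $\R^\circ\Phi_C$ depends only on the chamber containing $C$.

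\begin{proposition}\label{minimal}
We have $\M=\sum_C\R\,\Phi_C$, where the sum is over all alcoves.
\end{proposition}

\proof The sum is a nonzero difference submodule by Lemma~\ref{alcove}(i). Let
$\M'$ be another one, and fix $C$. Clearing denominators, we find a nonzero
$P\in\R$ with $P\Phi_C\in\M'$. Then $P(t+p\,\mathbf n)\Phi_{C-\mathbf n}\in\M'$
for all $\mathbf n\in\ZZ^m$.

Fix $t^\circ$, and let $K$ be the chamber containing $C$. The lattice points
$\mathbf n$ with $\nu-\mathbf n\in K$ are Zariski dense, so one of them
satisfies $P(t^\circ+p\,\mathbf n)\ne0$. For this point $C-\mathbf n\subset K$,
whence $\Phi_C\in(\M')^\circ$. This holds for every $t^\circ$, so
$\Phi_C\in\M'$. \qed

\section{Reduction to a Hochschild complex}

We resolve $\M$ by simplicial chains of $\RR^m$ whose coefficients depend on the
simplex. Modulo $\ZZ^m$, a simplex is an arrangement of $m$ points into clusters
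on a circle with a marked point. Each cluster carries an element of a shuffle
algebra, except that the cluster at the marked point carries an element of a
bimodule. Collisions of clusters then produce the Hochschild differential.

\subsection{The shuffle product}

For $\beta=\sum m_i\alpha_i\in Q_+$ consider the rational functions of $m_i$
variables of each colour $i$ which are symmetric in the variables of each
colour. The direct sum of these spaces is an associative $Q_+$-graded algebra
under the shuffle product \cite{FO,E}
\begin{equation}\label{shuffle}
F*F'=\sum_{J\sqcup J'}F(t_J)\,F'(t_{J'})\prod_{a\in J,\ b\in J'}\zeta_{ab}(t_{ab}).
\end{equation}
The sum is over all splittings of the variables compatible with the degrees of
$F$ and $F'$. This algebra has the automorphisms
\[
\psi F=F\cdot\prod_a\psi_a(t_a),\qquad
(\theta F)(t_1,t_2,\dots)=\kappa^\beta F(t_1+p,t_2+p,\dots),
\]
where $\beta$ is the degree of $F$. Let $\Sh$ be the subalgebra generated by
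the polynomials in one variable of any colour, and $\bar\Sh$ its part of nonzero
degree. It is $\theta$-stable. The space $\I=(\psi\Sh)*\Sh$ is an
$\Sh$-bimodule with
\[
F\cdot H\cdot F'=(\psi F)*H*F',\qquad F,F'\in\Sh,\quad H\in\I .
\]

For a set $J\subset\{1,\dots,m\}$ put
\[
\tilde\Sh_J=\sum_{\prec}\CC[t_J]\prod_{a\prec b}\zeta_{ab}(t_{ab}),\qquad
\tilde\I_J=\sum_{\prec}\CC[t_J]\prod_{a\prec0}\psi_a(t_a)\prod_{a\prec b}\zeta_{ab}(t_{ab}).
\]
Here $a,b\in J$, and $\prec$ runs over the linear orders of $J$ in the first sum
and of $J\sqcup\{0\}$ in the second. Both spaces are stable under the group
$G_J$ of colour-preserving permutations of $J$. Let
$\beta=\sum_{a\in J}\alpha_{\iota(a)}$. By \eqref{shuffle} their
symmetrizations are $\Sh_\beta$ and $\I_\beta$. Hence
\begin{equation}\label{inv}
(\tilde\Sh_J)^{G_J}=\Sh_\beta,\qquad(\tilde\I_J)^{G_J}=\I_\beta .
\end{equation}

Let $B_k=\I\ot\bar\Sh^{\ot k}$ be the normalized Hochschild complex in which the
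left action is twisted by $\theta$. Its differential is
\begin{equation}\label{hoch}
\begin{split}
\mathsf b(H\ot F_1\ot\dots\ot F_k)={}&H\cdot F_1\ot F_2\ot\dots\ot F_k\\
&+\sum_{j=1}^{k-1}(-1)^jH\ot\dots\ot F_j*F_{j+1}\ot\dots\ot F_k\\
&+(-1)^k(\theta F_k)\cdot H\ot F_1\ot\dots\ot F_{k-1}.
\end{split}
\end{equation}
The complex $B$ is graded by $Q_+$.

\subsection{A resolution of the minimal extension}

For a simplex $\sigma$ put $\M_\sigma=\sum_{\bar C\supset\sigma}\R\,\Phi_C$. If
$\sigma'$ is a face of $\sigma$, then $\M_\sigma\subset\M_{\sigma'}$. So
\[
\mathcal C_k=\bigoplus_{\dim\sigma=k}\M_\sigma\ot[\sigma]
\]
is a subcomplex of the complex of finite oriented chains of $\RR^m$ with
coefficients in $\M$. By Lemma~\ref{alcove}(i), the group $\ZZ^m\rtimes G$ acts
on it, with $\tau_a(F\ot[\sigma])=\tau_aF\ot[\sigma-\mathbf e_a]$.

\begin{proposition}\label{resolution}
The sum of coefficients $\mathcal C_0\to\M$ makes $\mathcal C$ a resolution of
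$\M$.
\end{proposition}

\proof The differential is $\R$-linear, so we may localize at a point $t^\circ$.
The module $\M_\sigma^\circ$ is the sum of the modules $\R^\circ\Phi_C$ attached
to the chambers whose closures contain $\sigma$. In particular,
$\M^\circ_\nu=\M^\circ$ by Proposition~\ref{minimal}.

Let $Z(\sigma)$ be the intersection of the closed chambers containing $\sigma$.
It is a convex subcomplex which contains $\sigma$ and $\nu$. If $\sigma'$ is a
face of $\sigma$, then $Z(\sigma')\subset Z(\sigma)$. Moreover,
\begin{equation}\label{carrier}
\M^\circ_\sigma\subset\M^\circ_{\sigma'}\qquad
\text{for every simplex }\sigma'\subset Z(\sigma).
\end{equation}

Let $e$ be the map of integral chains which sends all vertices to $\nu$ and all
other simplices to zero. By the acyclic carrier theorem there is a chain
homotopy $h$ between the identity and $e$ such that $h[\sigma]$ is supported in
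$Z(\sigma)$. By \eqref{carrier}, the maps $1\ot h$ and $1\ot e$ preserve
$\mathcal C^\circ$. They contract this complex to
$\M^\circ_\nu\ot[\nu]\simeq\M^\circ$. \qed

\subsection{Passing to the quotient}

\begin{theorem}\label{th1}
Under condition {\rm(N)} we have $H^{m-k}(\M)^-\simeq H_k(B)_\gamma$ for all
$k$. For $k=0$, the class of $H\in\I_\gamma$ corresponds to the class of the
form $H\,Dt_1\wedge\dots\wedge Dt_m$.
\end{theorem}

\proof The lattice acts freely on simplices. So each $\mathcal C_k$ is induced
from the trivial subgroup of $\ZZ^m$ and has no higher homology. By
\eqref{group} and Proposition~\ref{resolution}, it suffices to identify
$B_\gamma$ with the $G$-invariants in the complex of $\ZZ^m$-coinvariants of
$\mathcal C$.

Let $J=(J_0,\dots,J_k)$ be an ordered partition of $\{1,\dots,m\}$ in which only
$J_0$ may be empty. Let $\sigma_J$ be the simplex given by $s_a=r_j$ for
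$a\in J_j$, where
\[
0=r_0<r_1<\dots<r_k<r_{k+1}=1 .
\]
We orient it by the barycentric coordinates $r_{j+1}-r_j$, $j=0,\dots,k$. The
simplices $\sigma_J$ represent each $\ZZ^m$-orbit exactly once, and $G$ permutes
them preserving the orientations.

An alcove adjacent to $\sigma_J$ amounts to a choice of linear orders on
$J_0\sqcup\{0\}$ and on $J_1,\dots,J_k$. Formula \eqref{small} applies to it.
Therefore
\[
\M_{\sigma_J}=E_J\cdot\tilde\I_{J_0}\ot\tilde\Sh_{J_1}\ot\dots\ot\tilde\Sh_{J_k},
\qquad
E_J=\prod_{i<j}\ \prod_{a\in J_i,\ b\in J_j}\zeta_{ab}(t_{ab}).
\]
The stabilizer of $J$ in $G$ is $\prod_jG_{J_j}$. By \eqref{inv}, the invariant
$k$-chains are identified with $(B_k)_\gamma$. A homogeneous tensor
$H\ot F_1\ot\dots\ot F_k$ corresponds to
\[
\sum_JE_J\,H(t_{J_0})F_1(t_{J_1})\cdots F_k(t_{J_k})\ot[\sigma_J],
\]
where $J$ runs over the partitions compatible with the degrees.

For $j<k$, the face $r_j=r_{j+1}$ merges $J_j$ with $J_{j+1}$. Summing over all
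$J$ with a given merged partition, we get the shuffle product \eqref{shuffle}.
These faces give the first two lines of \eqref{hoch}.

The face $r_k=1$ is the translate of $\sigma_{J'}$ by
$\sum_{a\in J_k}\mathbf e_a$, where $J'=(J_0\cup J_k,J_1,\dots,J_{k-1})$. The
translation preserves the order of the remaining barycentric coordinates. In
the coinvariants we must thus apply $\prod_{a\in J_k}\tau_a$ to the
coefficient. This operator shifts the variables $t_{J_k}$ by $p$ and multiplies
the result by
\[
\prod_{a\in J_k}\kappa_a\psi_a(t_a)
\prod_{a\in J_k,\ b\notin J_k}\frac{\zeta_{ab}(t_{ab})}{\zeta_{ab}(t_{ba}-p)} .
\]
It replaces $E_JF_k(t_{J_k})$ by
$E_{J'}\,(\psi\theta F_k)(t_{J_k})\prod_{a\in J_k,\,b\in J_0}\zeta_{ab}(t_{ab})$.
Summation over $J$ with a given $J'$ produces the last line of \eqref{hoch}.
The assertion for $k=0$ follows from the definition of the augmentation. \qed

\section{Weight functions and Lie algebra homology}

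\subsection{From rational functions to the module $L$}

By \eqref{coideal}, the space $N=Y^-\ot L$ is a $Y^-$-bimodule with
\[
x\cdot(y\ot w)\cdot x'=\Delta(x)\,(yx'\ot w).
\]
We say that its vectors of weight $\lambda-\beta$ have degree $\beta$.

\begin{proposition}\label{bimodule}
The assignment sending $f_i[P]$ to the polynomial $P$ in one variable of colour
$i$ extends to an isomorphism of algebras $Y^-\simeq\Sh$. There is an
isomorphism of graded bimodules $N\simeq\I$ which sends $1\ot v$ to $1$.
\end{proposition}

The proof is given in Appendix~A. Shuffle realizations such as the first
statement are well known, see \cite{E,Ts}. Our argument proves both statements
at once.

For $w\in L_{\lambda-\gamma}$ let $W(w)\in\I_\gamma$ be the image of $1\ot w$.
We call it the \emph{weight function} of $w$. As shown in the appendix, it
encodes the action of products of currents:
\begin{equation}\label{weight}
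x^+_{\iota(m),r_m}\cdots x^+_{\iota(1),r_1}\,w=
\res_{t_m}\cdots\res_{t_1}
\frac{t_1^{r_1}\cdots t_m^{r_m}\,W(w)}{\prod_{a<b}\zeta_{ab}(t_{ba})}\ v ,
\end{equation}
where the expansion is taken for $|t_1|\gg\dots\gg|t_m|\gg1$.

From now on we write $B_k=N\ot(\bar Y^-)^{\ot k}$. On root vectors the
automorphism $\theta$ is
\begin{equation}\label{theta}
\theta f_\alpha[P(t)]=\kappa^\alpha f_\alpha[P(t+p)].
\end{equation}
In particular it fixes $\n_\kappa$, and for $x\in\n_\kappa$
\[
(1\ot w)\cdot x-\theta(x)\cdot(1\ot w)=-1\ot xw .
\]
Let $A_k=L\ot\Lambda^k\n_\kappa$ be the Chevalley--Eilenberg complex, where $L$
is made a right module by $w\cdot x=-xw$. It computes $H_k(\n_\kappa,L)$. By the
last formula, the antisymmetrization
\begin{equation}\label{eta}
\eta(w\ot x_1\wedge\dots\wedge x_k)=\sum_{\pi\in S_k}{\rm sgn}(\pi)\,
(1\ot w)\ot x_{\pi(1)}\ot\dots\ot x_{\pi(k)}
\end{equation}
is a map of complexes $A\to B$. Here and below we use the following standard
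fact \cite[Section 3.3]{Lo}. For a Lie algebra $\mathfrak a$ and a
$U(\mathfrak a)$-bimodule, antisymmetrization is a quasi-isomorphism from the
Chevalley--Eilenberg complex of the adjoint action to the Hochschild complex.

\subsection{A computation of the cohomology}

Let $\Bbbk\subset\CC$ be the field generated by all $\kappa_i$ and
$(\lambda,\alpha_i)$.

\begin{theorem}\label{th2}
Assume {\rm(N)}. Suppose that $\kappa$ is regular, or that $p$ is
transcendental over $\Bbbk$. Then $\eta$ is a quasi-isomorphism, and
\[
H^{m-k}(\M)^-\ \simeq\ H_k(\n_\kappa,L)_{\lambda-\gamma}
\]
for all $\gamma\in Q_+$ and all $k$.
\end{theorem}

For given $\psi$ and $\kappa$ the hypotheses exclude only countably many steps.

\medskip
\proof By Theorem~\ref{th1}, only the first assertion needs a proof. Filter $B$
by the total canonical degree of the factors from $Y^-$, placing $L$ in degree
zero. By \eqref{first} and \eqref{theta} the differential preserves this
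filtration. Filter $A$ by placing $A_k$ in degree $k$. Then $\eta$ is a filtered
map. Both filtrations are exhaustive and bounded below. So it suffices to show
that $\eta$ induces a quasi-isomorphism of the pages $(E^1,d^1)$ of the spectral
sequences. For $A$ this page is $A$ itself.

Put $V=\n[t]$ and $V_\kappa=\n_\kappa[t]$, and let a prime denote $d/dt$. The
page for $B$ is described by the next lemma, which is proved at the end of this
subsection.

\begin{lemma}\label{page}
We have $E^1(B)=\mathcal E\ot L$, where
$\mathcal E=S(V_\kappa)\ot\Lambda V_\kappa$. The map $\eta$ induces the
inclusion of $\Lambda\n_\kappa\ot L$. The differential has the form
\begin{equation}\label{d1}
d^1=p\,\delta\ot1+\delta_0\ot1+\sum_{l=1}^{\dim\g}\delta_l\ot X_l .
\end{equation}
Here $\{X_l\}$ is a Chevalley basis of $\g$, the operators $\delta_0,\delta_l$
on $\mathcal E$ are defined over $\Bbbk$, and
\[
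\delta(y\ot x_1\wedge\dots\wedge x_k)=\sum_j(-1)^j\,x'_jy\ot
x_1\wedge\dots\wedge\widehat{x_j}\wedge\dots\wedge x_k .
\]
\end{lemma}

Let $\bar{\mathcal E}=\mathcal E/\Lambda\n_\kappa$. We have to prove that the
quotient complex $\bar{\mathcal E}\ot L$ is acyclic. If $\kappa$ is regular, it
is zero. So let $p$ be transcendental over $\Bbbk$.

The map $d/dt$ kills $\n_\kappa$ and sends $t\,\n_\kappa[t]$ bijectively onto
$V_\kappa$. Hence $(\mathcal E,\delta)$ is the tensor product of
$\Lambda\n_\kappa$, with zero differential, and the Koszul resolution of the
trivial $S(V_\kappa)$-module. It follows that $(\bar{\mathcal E},\delta)$ is
acyclic.

Fix $\gamma$. By \eqref{d1}, each $\g$-submodule of $L$ defines a subcomplex of
$\bar{\mathcal E}\ot L$. The $\g$-module $L$ has a finite filtration in which
each factor either is irreducible with highest weight in $\lambda-Q_+$, or has
no weights in $\lambda-\gamma+Q_+$ \cite[Lemma 9.6]{K}. Factors of the second
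kind do not contribute to the degree $\gamma$. We may thus replace $L$ by a
factor $L'$ of the first kind. Such a module is defined over $\Bbbk$.

The operators $d^1$ and $\delta$ lower both the filtration degree $d$ and the
homological degree $k$ by one. So the part of $\bar{\mathcal E}\ot L'$ of degree
$\gamma$ is a direct sum of subcomplexes indexed by $d-k$. They are
finite-dimensional, because $k\le m$.

On each term of such a subcomplex, $d^1$ is a matrix $p\,\delta+\delta^\flat$,
where $\delta$ and $\delta^\flat$ have entries in $\Bbbk$. A nonzero minor of
$\delta$ is the leading coefficient, as a polynomial in $p$, of the same minor
of $d^1$. Since $p$ is transcendental over $\Bbbk$, the rank of $d^1$ on each
term is at least the rank of $\delta$. The complex is exact for $\delta$, so it
is exact for $d^1$. \qed

\noindent{\it Proof of Lemma \ref{page}.}\ By \eqref{first}, the left action on
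$\gr N=S(V)\ot L$ is multiplication in the first factor. By \eqref{theta},
$\gr\theta$ is the automorphism $\bar\kappa$ of $S(V)$ which multiplies
$f_\alpha t^r$ by $\kappa^\alpha$. Hence $\gr B=\mathcal B\ot L$, where
$\mathcal B$ is the normalized Hochschild complex of $S(V)$ twisted by
$\bar\kappa$.

Regard $V$ as an abelian Lie algebra. Antisymmetrization is a quasi-isomorphism
to $\mathcal B$ from the Koszul complex $S(V)\ot\Lambda V$ of the map
$1-\bar\kappa:V\to V$. This map is zero on $V_\kappa$ and invertible on the sum
of the other root subspaces. So the homology of $\mathcal B$ is $\mathcal E$,
and its classes are represented by antisymmetrized tensors. This proves the
first two assertions.

Take such a representative $\bar c$ of filtration degree $d$. Lift it to a chain
$c$ by means of the basis (F1). For $w\in L$ the chain $\mathsf b(c\ot w)$ has
filtration degree at most $d-1$. Its symbol in degree $d-1$ is a sum of terms of
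three kinds.

The terms of the first kind come from reordering products in $Y^-$. They leave
$w$ unchanged. The terms of the second kind come from the middle summand of
\eqref{first}, and they apply an element of $\g$ to $w$. In both cases the
coefficients lie in $\Bbbk$ and do not depend on $w$. The terms of the third
kind come from the part of \eqref{theta} linear in $p$. They are obtained by
applying to $\bar c$ the operator
\[
y\ot x_1\ot\dots\ot x_k\ \longmapsto\
(-1)^k\,p\,\bar\kappa(x'_k)\,y\ot x_1\ot\dots\ot x_{k-1}.
\]
On antisymmetrized tensors with entries in $V_\kappa$ this operator is
$p\,\delta$. All remaining terms lower the degree by at least two.

Extend the map from the cycles of $\mathcal B$ to $\mathcal E$ to a graded
linear map $\mathcal B\to\mathcal E$ defined over $\Bbbk$. Applying it to the
symbol, we obtain \eqref{d1}. \qed

\begin{corollary}\label{top}
Under the hypotheses of Theorem~\ref{th2}, the map
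$w\mapsto W(w)\,Dt_1\wedge\dots\wedge Dt_m$ induces an isomorphism
\[
(L/\n_\kappa L)_{\lambda-\gamma}\simeq H^m(\M)^- .
\]
If $\kappa$ is regular, then $H^m(\M)^-\simeq L_{\lambda-\gamma}$ and
$H^j(\M)^-=0$ for $j\ne m$.
\end{corollary}

\subsection{Finite-dimensional modules}

Let $\g_\kappa$ be the reductive subalgebra of $\g$ spanned by $\h$ and the root
vectors with $\kappa^\alpha=1$. Let $\mathcal W_\kappa$ be its Weyl group and
$\rho_\kappa$ the half-sum of its positive roots. Denote by $U_\mu$ the
irreducible $\g_\kappa$-module with highest weight $\mu$.

\begin{corollary}\label{kostant}
Under the hypotheses of Theorem~\ref{th2}, let $L$ be finite-dimensional. If
$\lambda-\gamma+\rho_\kappa$ is orthogonal to a root of $\g_\kappa$, then
$H^j(\M)^-=0$ for all $j$. Otherwise write
$\lambda-\gamma+\rho_\kappa=\omega(\mu+\rho_\kappa)$ with
$\omega\in\mathcal W_\kappa$ and $\mu$ dominant for $\g_\kappa$. Then
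\[
H^{m-l(\omega)}(\M)^-\simeq{\rm Hom}_{\g_\kappa}(U_\mu,L),
\]
where $l$ is the length in $\mathcal W_\kappa$, and all other groups
$H^j(\M)^-$ vanish.
\end{corollary}

\proof The module $L$ is completely reducible over $\g_\kappa$. By Kostant's
theorem \cite{Ko}, $H_k(\n_\kappa,U_\mu)$ is the sum of one-dimensional spaces
of the weights $\omega(\mu+\rho_\kappa)-\rho_\kappa$ with $l(\omega)=k$. Now
apply Theorem~\ref{th2}. \qed

For example, let all $\psi_i$ and $\kappa_i$ be equal to $1$, and let $p$ be
transcendental. Then the skew-symmetric cohomology is nonzero exactly when
$\gamma=\rho-\omega\rho$ for an element $\omega$ of the Weyl group of $\g$. In
this case it is one-dimensional and lies in degree $m-l(\omega)$. So its
distance from the top degree takes every value up to the number of positive
roots.

\section{Comparison with the $\mathfrak{sl}_2$ theory}

Let $\g=\mathfrak{sl}_2$, so that $c_{ab}=1$. Let
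$\psi(u)=\prod_{r=1}^n(u-z_r)/(u-z'_r)$, where the $2n$ numbers $z_r,z'_r$ are
distinct. Up to a rational factor, \eqref{master} is the phase function of
\cite{TV}. There the coefficients of the de Rham complex are rational functions
with prescribed poles. Away from resonant weights the minimal extension is a
space of this kind.

\begin{proposition}
Assume {\rm(N)}, and suppose that $z'_r-z_l\notin\{1,\dots,m-1\}$ for all $r,l$.
Then $\M$ consists of all rational functions whose only singularities are at
most simple poles on the hyperplanes
\begin{equation}\label{poles}
t_a=z'_r-jp,\quad t_a=z_r+(j+1)p,\quad t_a=t_b,\quad t_a=t_b+1+(j+1)p,
\end{equation}
where $j\ge0$ and $a\ne b$.
\end{proposition}

\proof By \eqref{PhiC} and (N), every $\Phi_C$ has only such singularities, and
every hyperplane \eqref{poles} is a pole of some $\Phi_C$. By \eqref{small}, no
hypersurface is a zero of all $\Phi_C$. It therefore suffices to show that at
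each point $t^\circ$ the module $\M^\circ$ is generated by a single $\Phi_C$.
Indeed, near $t^\circ$ such a generator has no zero divisor and has a simple
pole on every hyperplane \eqref{poles} through $t^\circ$.

Put $x_a=t^\circ_a-\nu_ap$. Define an oriented graph on $\{0,1,\dots,m\}$ with
the arrows $a\to0$ if $x_a$ is a pole of $\psi$, $0\to a$ if $x_a$ is a zero of
$\psi$, and $a\to b$ if $x_b=x_a+1$. The arrows correspond to the active walls.
An oriented cycle would have to pass through $0$, and would give
$z'_r-z_l\in\{1,\dots,m-1\}$. So the graph has no oriented cycles.

Hence there is an alcove $C$ at $\nu$ on which the numbers $s_a-\nu_a$ increase
along all arrows; the number $0$ is assigned to the vertex $0$. By
Lemma~\ref{alcove}(iii), crossing any wall away from $C$ multiplies the function
by a factor regular at $t^\circ$. Thus $\M^\circ=\R^\circ\Phi_C$. \qed

For $n\ge2$ and generic $z_r,z'_r$, the module $L$ is a tensor product of $n$
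evaluation Verma modules, and $f_\alpha$ acts on it injectively. For generic
$p$, Theorem~\ref{th2} gives $H^j(\M)^-=0$ for $j\ne m$, and
\[
\dim H^m(\M)^-=\binom{n+m-1}{n-1}\quad(\kappa\ne1),\qquad
\dim H^m(\M)^-=\binom{n+m-2}{n-2}\quad(\kappa=1).
\]
These are the dimensions found in \cite{TV} for the span of the classes of
weight functions. Here they are obtained for the whole skew-symmetric
cohomology.

In higher rank, oriented cycles occur even for $\psi=1$. Take
$\g=\mathfrak{sl}_3$ and the colours $1,1,2$. Then all functions \eqref{small}
vanish on the line $t_1=t_3+\frac12$, $t_2=t_3-\frac12$. This is the wheel
condition which expresses the Serre relation in the shuffle algebra \cite{E}.
In our setting it is a consequence of the minimality of $\M$.

\appendix

\section{The shuffle realization of the bimodule}

Here we prove Proposition~\ref{bimodule} and formula \eqref{weight}. For every
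$\chi$ we identify $N$ with the $Y$-module $M_\chi\ot L$. The resulting action
of $Y^-$ is the left action on $N$ and does not depend on $\chi$.

\begin{lemma}\label{A1}
Suppose that $y\in Y^-$ is killed by all $x^+_{i,0}$ in every Verma module
$M_\chi$. Then $y$ is a scalar.
\end{lemma}

\proof Let $y\ne0$. The $x^+_{i,0}$ generate $\n_+$. So for each $\alpha>0$ the
element $[e_\alpha,y]$ kills the highest vector of every $M_\chi$. By (F1), it
is a combination of ordered monomials which contain a factor from $\bar Y^+$.

Take the symbol of $y$ for the loop filtration, and then the symbol of the
result for the standard filtration of $U(\g[t])$. We obtain a polynomial
$\hat y\in S(\n[t])$ with
${\rm ad}(e_\alpha)\hat y\in S(\g[t])\,\n_+[t]$. The component of
${\rm ad}(e_\alpha)\hat y$ in $S(\n[t])\ot\h[t]$ equals
\[
\sum_r\frac{\partial\hat y}{\partial(f_\alpha t^r)}\ot[e_\alpha,f_\alpha]\,t^r ,
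\]
and it must vanish. Hence $\hat y$ is a constant, and so is $y$. \qed

\begin{lemma}\label{A2}
Suppose that $q\in N$ has degree $\gamma\ne0$ and is killed by all $x^+_{i,r}$
in every module $M_\chi\ot L$. Then $q=0$.
\end{lemma}

\proof Let $q=\sum_jy_j\ot w_j\ne0$, where the $w_j$ are linearly independent
weight vectors and the $y_j$ are nonzero. Choose $j$ for which the weight of
$w_j$ is minimal. By \eqref{coideal}, the coefficient of $w_j$ in $x^+_{i,r}q$
is $x^+_{i,r}y_j$. By Lemma~\ref{A1}, $y_j$ is a scalar. Therefore
$w=(\varepsilon\ot1)q$ is a nonzero vector of $L_{\lambda-\gamma}$.

For $\chi=1$ the counit is a map of $Y$-modules from $M_\chi$ to the trivial
module. So $\varepsilon\ot1:M_1\ot L\to L$ is a map of $Y$-modules, and $w$ is
killed by $\bar Y^+$. Since $\gamma\ne0$, this contradicts the irreducibility
of $L$. \qed

\noindent{\it Proof of Proposition \ref{bimodule}.}\ Let $\F$ be the free
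algebra on the symbols $x^-_{i,r}$. It maps onto both $Y^-$ and $\Sh$. Consider
the maps of $\F$-bimodules
\[
\Pi:\F\ot\F\to N,\qquad\Sigma:\F\ot\F\to\I,
\]
which send $1\ot1$ to $1\ot v$ and to $1$, respectively.

The map $\Sigma$ is surjective by definition. Let $x\in Y^-$ be homogeneous. By
\eqref{coideal}, $x\cdot(1\ot v)$ differs from $1\ot xv$ by terms whose second
factor has a higher weight. By induction on the weight in $L$, and using the
right action, we see that $\Pi$ is surjective too. We now show that the two maps
have the same kernel.

Consider a word
\[
X=f_{j_1}[P_1]\cdots f_{j_k}[P_k]\ \ot\ f_{j_{k+1}}[P_{k+1}]\cdots f_{j_m}[P_m].
\]
Define $\partial_i(u)X\in(\F\ot\F)((u^{-1}))$ as a sum over the positions $a$
with $j_a=i$. In the term of $a$ we delete the $a$-th letter and replace
$P_b(t)$ by $g_{ij_b}(u-t)P_b(t)$ for all $b>a$. We then multiply by
$P_a(u)\psi_i(u)$ if $a\le k$, and by $P_a(u)$ if $a>k$. We claim that in
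$M_\chi\ot L$
\begin{equation}\label{deriv}
x^+_{i,r}\,\Pi(X)=\res u^r\chi_i(u)\,\Pi(\partial_i(u)X).
\end{equation}
Indeed, by \eqref{coideal} and \eqref{tri}, the elements $x^+_{i,r}$ and
$\xi_i(u)$ act on the subspace $M_\chi\ot v$ as $x^+_{i,r}\ot1$ and
$\psi_i(u)\,\xi_i(u)\ot1$. Use \eqref{comm} to move $x^+_{i,r}$, and each Cartan
current it creates, to the right through the first $k$ letters. Then apply these
two formulas and continue through the remaining letters inside $M_\chi$. This
gives \eqref{deriv}.

Let now $X$ be any element of degree $\gamma\ne0$. The span of the series
$u^r\chi_i(u)$ contains all integer powers of $u$. By \eqref{deriv} and
Lemma~\ref{A2}, $\Pi(X)=0$ if and only if $\Pi(\partial_i(u)X)=0$ for all $i$.
By induction, $\Pi(X)=0$ if and only if the scalar series
$\partial_{i_m}(u_m)\cdots\partial_{i_1}(u_1)X$ vanishes for every sequence with
$\sum_r\alpha_{i_r}=\gamma$.

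Assign the colour $i_r$ to the variable $u_r$. Then
\begin{equation}\label{iter}
\partial_{i_m}(u_m)\cdots\partial_{i_1}(u_1)X=
\frac{\Sigma(X)(u_1,\dots,u_m)}{\prod_{r<s}\zeta_{i_ri_s}(u_s-u_r)},
\end{equation}
where the right hand side is expanded for $|u_1|\gg\dots\gg|u_m|\gg1$. To see
this, let $X$ be a word. Both sides are sums over the colour-preserving
bijections $a\mapsto r(a)$ from letters to variables, and the factors $P_a$ and
$\psi$ agree. For a pair of letters $a<b$ put $x=u_{r(a)}-u_{r(b)}$. On the left
this pair contributes $g_{j_aj_b}(x)$ if $r(a)<r(b)$, and $1$ otherwise. On the
right it contributes $\zeta_{j_aj_b}(x)/\zeta_{j_aj_b}(-x)$ and
$\zeta_{j_aj_b}(x)/\zeta_{j_aj_b}(x)$, respectively. These agree by
\eqref{zeta}.

It follows that $\ker\Pi=\ker\Sigma$, so $N\simeq\I$ as $\F$-bimodules. For
$\psi=1$ the module $L$ is trivial, $N=Y^-$ and $\I=\Sh$. In this case the
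equality of kernels shows that $Y^-$ and $\Sh$ are the same quotient of $\F$.
This proves both statements. \qed

To obtain \eqref{weight}, choose $X$ with $\Pi(X)=1\ot w$. Apply \eqref{deriv}
$m$ times with $\chi=1$, use \eqref{iter}, and project to $L$ by
$\varepsilon\ot1$.

\end{document}
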